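\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\stab}{stab}

\title{Packing $A$-Paths of Length $\ell$ Modulo $m$\\ Half-Integrally, with a Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $\ell$ and $m$, every graph contains $k$ $A$-paths of length $\ell$ modulo $m$ that use no vertex more than twice, or $O_m(k)$ vertices that meet all such paths. The same holds for weights in any finite abelian group, and for Mader's $\cS$-paths. Both the linear order of the bound and the number two are best possible.
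\end{abstract}

\section{Introduction}

An \emph{$A$-path} joins two distinct vertices of a set $A$ and is otherwise disjoint from $A$. Gallai~\cite{Gal} proved that, in a graph without $k$ disjoint $A$-paths, $2k-2$ vertices suffice to meet them all. Mader~\cite{Mad} obtained the same bound for \emph{$\cS$-paths}, the $A$-paths whose ends lie in different classes of a partition $\cS$ of $A$.

How much of this survives if the length of the paths is prescribed modulo $m$? For some moduli a bound in terms of $k$ still exists; that is, the paths have the \emph{Erd\H os-P\'osa property}. This was shown for even $A$-paths by Bruhn, Heinlein and Joos~\cite{BHJ}, for length $0$ modulo $4$ by Bruhn and Ulmer~\cite{BU}, and for odd prime moduli by Thomas and Yoo~\cite{TY}; see also Ulmer~\cite{Ulm}. The property fails for odd residues modulo $4$~\cite{BU}, and for all residues if $m>4$ is composite~\cite{BHJ}.

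The standard remedy, going back to Reed~\cite{Reed}, is to ask for a \emph{half-integral packing}, a set of paths such that every vertex lies in at most two of them. We prove that this restores Gallai's theorem for all moduli, up to a constant factor.

\begin{theorem}\label{modthm}
For every positive integer $m$ there is a constant $c$ such that, for all $\ell$ and $k$, every graph with a vertex set $A$ contains a half-integral packing of $k$ $A$-paths of length $\ell$ modulo $m$, or a set of at most $ck$ vertices that meets all such paths.
\end{theorem}

We work in a more general setting. Let the edges of a graph $G$ be labelled by a function $\gamma$ with values in an abelian group $\Gamma$. The \emph{weight} $\gamma(P)$ of a path is the sum of its labels. Given $\Lambda\subseteq\Gamma$ and a partition $\cS$ of $A\subseteq V(G)$, an $\cS$-path is \emph{allowable} if its weight lies in $\Lambda$. A \emph{hitting set} is a vertex set that meets all allowable paths.

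\begin{theorem}\label{main}
For every finite abelian group $\Gamma$ there is a constant $c$ such that, for all $G,\gamma,\Lambda,A,\cS$ and $k$, there is a half-integral packing of $k$ allowable paths or a hitting set of size at most $ck$.
\end{theorem}

Theorem~\ref{modthm} is the case where every edge has label $1\in\Z_m$ and all classes are singletons.

The closest earlier result is due to Kwon and Yoo~\cite{KY}. They proved that $A$-paths with weight in $\Lambda$ satisfy a half-integral duality with some function of $k$, and they characterised the sets $\Lambda$ for which the packing can be made disjoint. They also cover $\cS$-paths when the number of classes is fixed. Before that, Chekan et al.~\cite{CGH} had proved a half-integral duality for odd $S$--$T$ paths. Neither proof yields a linear bound. For disjoint $A$-paths of non-zero weight, Wollan~\cite{Wol} gave a bound of $O(k^4)$, and Chudnovsky et al.~\cite{CGG} gave $2k-2$ for directed labellings.

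\medskip

The proofs in~\cite{BU,KY,TY} find all $k$ paths around one wall whose size grows with $k$. We use only walls of constant size. We first find few long paths, the \emph{spines}, that are well connected to allowable paths avoiding them (Section~\ref{spinesec}). We then bring paths of more and more different weights from $A$ to the spines (Section~\ref{framesec}). Each step adds one family of disjoint paths, and the main difficulty is to keep every vertex in at most two paths. Either the new family can be rerouted along a part of the old paths that we give up, or it crosses many disjoint parts of the old structure. In the second case we start afresh, and use a different part for each step. These parts play a role like that of the clusters in the path-of-sets systems of Chekuri and Chuzhoy~\cite{CC}. The argument is by contradiction and gives no explicit value for $c$.

\section{Fans, cuts and non-zero paths}

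Graphs are finite and may have parallel edges. A family of subgraphs has \emph{congestion $c$} if no vertex lies in more than $c$ of its members.

In this section, $K$ is a graph labelled by an arbitrary abelian group, $A$ and $T$ are disjoint vertex sets, and $H=K-A$. A \emph{link} is a $T$-path in $H$. A \emph{leg} is a path from $A$ to $T$ without inner vertices in $A\cup T$. A \emph{fan} at $v$ consists of three $v$--$T$ paths in $H$ that meet only in $v$. A vertex is \emph{central} if it lies in $T$ or has a fan. The components left when all central vertices are deleted from $H$ are the \emph{pockets}. Variants of the first lemma appear in~\cite{TY,Ulm}.

\begin{lemma}\label{pot}
Every pocket has at most two neighbours in $H$. If all links have weight $0$, then there is a function $\pi$ on the central vertices, with $2\pi=0$ and with $\pi=0$ on $T$, such that
\begin{enumerate}[\rm (i)]
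\item every path in $H$ between central vertices $u,v$ has weight $\pi(u)+\pi(v)$; and
\item if $P$ is a path from $a\in A$ to a central vertex $v$ with $P-a\subseteq H$, then some leg of weight $\gamma(P)+\pi(v)$ starts in $a$ and ends in the component of $H$ that contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pocket with three neighbours contains a vertex $v$ that is joined to them by three paths meeting only in $v$. As the neighbours are central, no two vertices other than $v$ separate $v$ from $T$. So $v$ has a fan by Menger's theorem, a contradiction.

Let $F_1,F_2,F_3$ be a fan at $u\notin T$. Any two of these paths form a link, so all three have the same weight $\pi(u)$, and $2\pi(u)=0$. Suppose some $u$--$T$ path $R$ has another weight, and choose it with as few edges outside the fan as possible. Then $R-u$ meets each $F_i$, since otherwise $R\cup F_i$ would be a non-zero link. Let $x_i$ be the last vertex of $F_i$ on $R$, and let $x_1,x_2,x_3$ occur in this order on $R$. The paths $x_2F_2$, $x_2R$ and $x_2Rx_1F_1$ form a fan at $x_2$. Hence $uRx_2F_2$ has the same weight as $R$ and fewer edges outside the fan, a contradiction. As links have weight $0$, statement~(i) follows whenever $v\in T$.

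If $u,v\notin T$, add $\pi(u)$ to the labels of all edges at $u$ and put $u$ into $T$. All links still have weight $0$, and $v$ is still central with the same value $\pi(v)$. So the previous case gives~(i).

For~(ii), let $v'$ be the first central vertex of $P$. The inner vertices of $aPv'$ lie in a pocket adjacent to $v'$, and at most one path of a fan at $v'$ can meet that pocket. So $aPv'$ extends to a leg of weight $\gamma(aPv')+\pi(v')$, which equals $\gamma(P)+\pi(v)$ by~(i).
\end{proof}

We will use cuts in a digraph, where a graph is viewed as a symmetric digraph. The \emph{boundary} $\partial C$ of a vertex set $C$ consists of its vertices that lie in $T$ or have an out-neighbour outside $C$. For $\lambda\ge1$ and vertex weights $\mu$ in $[0,1]$, the function
\begin{equation}\label{fdef}
f(C)=\lambda|\partial C|+\mu(C)
\end{equation}
is submodular. So among the supersets of a set $Y$ that minimise $f$ there is a unique largest one, $\cl(Y)$. The function $r(Y)=f(\cl(Y))$ is monotone and submodular, and it grows by at most $\lambda+1$ when a vertex is added. If $\lambda=1$ and $\mu=0$, then $r(Y)$ is the largest number of disjoint $Y$--$T$ paths, the \emph{rank} of $Y$.

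The next proof repeatedly pushes minimum cuts towards $T$, a technique from parameterised algorithms; see~\cite{KW,MOR}.

\begin{lemma}\label{linking}
Suppose that for every $Z\subseteq V(K)$ with $|Z|\le2^{12}k$ we are given a connected subgraph $B_Z$ of $H-Z$ whose rank in $H-Z$ is between $1$ and $8$, and possibly a vertex $a_Z\in A\sm Z$. Then there are such sets $Z_1,\dots,Z_k$, with the vertices $a_{Z_i}$ distinct, and disjoint subgraphs $H_i\supseteq B_{Z_i}$ of $H$ with the following property. For any disjoint paths in $H-Z_i$ that start in $B_{Z_i}$ and end in $T$, there are disjoint paths in $H_i$ from the same first vertices to $T$ that use no additional vertex of $B_{Z_i}$.
\end{lemma}

\begin{proof}
Let $\lambda=1$ and $\mu=0$, and order the vertices. We construct disjoint sets $D_1,D_2,\dots$ with boundaries $S_i$ of size at most $8$, deleting some arcs of $H$ as we go. At any stage put $C_0=\cl(\bigcup D_i)$. For $j=0,\dots,7$, add to $C_j$ the first out-neighbour outside $C_j$ of each of its vertices that has one, and let $C_{j+1}$ be the closure of the result. Then $f(C_{j+1})\le2f(C_j)$. We maintain that $f(C_0)=\sum|S_i|$, and that all deleted arcs have both ends in $C_8$.

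While there are fewer than $k$ sets, let $Z$ consist of $\partial C_8$ and the vertices of $A$ used so far. Then $|Z|\le2^{12}k$, and $B_Z$ avoids $C_8$. Let $D$ be the closure of $B_Z$ in the graph $H-C_8$, and $S$ its boundary there. Delete all arcs from $D$ to $C_8$, so that $S$ is the boundary of $D$ in the whole digraph. This does not change $f$ on subsets or on supersets of $C_8$.

Consider a set $E\supseteq D\cup\bigcup D_i$, and put $e_j=f(E\cup C_j)-f(C_j)$. Submodularity gives $f(E)\ge f(C_0)+e_0$ and
\[
e_j-e_{j+1}\ge f\big((E\cup C_j)\cap C_{j+1}\big)-f(C_j)\ge0,
\]
where the last inequality is strict if $E$ meets $C_{j+1}\sm C_j$. If this happens for all $j$, then $e_0\ge e_8+8\ge|S|$. Otherwise $\partial C_j\subseteq\partial(E\cup C_j)$ for some $j$. There are $|S|$ disjoint $D$--$T$ paths in $H-C_8$, and each contains a further vertex of $\partial(E\cup C_j)$. So again $e_0\ge e_j\ge|S|$. Thus adding $D$ to our sets preserves the first invariant.

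For the second, we show inductively that each new set $C'_j$ contains $C_j$. It contains the set of which $C_j$ was the closure, because a chosen out-neighbour that is not yet absorbed is chosen again. Hence $f(C'_j\cap C_j)\ge f(C_j)$. It follows that $f(C'_j\cup C_j)\le f(C'_j)$, and so $C_j\subseteq C'_j$.

In the end there are disjoint paths from all vertices of $\bigcup S_i$ to $T$ that meet $\bigcup D_i$ only in their first vertices. Let $H_i$ consist of $H[D_i]$ and the paths starting in $S_i$. Given paths as in the statement, follow each up to its first vertex in $S_i$ and continue from there to $T$.
\end{proof}

\begin{theorem}[Chudnovsky et al.~\cite{CGG}]\label{cgg}
If $2\gamma(e)=0$ for every edge $e$ of a labelled graph, then there are $k$ disjoint non-zero $T$-paths, or at most $2k-2$ vertices that meet all of them.
\end{theorem}

(The theorem in~\cite{CGG} concerns directed labellings. Under our assumption, directions are irrelevant.)

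Let $\Delta$ be a subgroup and $\Sigma$ a union of cosets of $\Delta$. A path is \emph{improving} for $(\Delta,\Sigma)$ if it is a link with weight outside $\Delta$, or a leg with weight outside $\Sigma$.

\begin{lemma}\label{dual}
There is an absolute constant $c_0$ such that $K$ contains $k$ disjoint improving paths, or at most $c_0k$ vertices that meet all of them.
\end{lemma}

\begin{proof}
We may assume that $\Delta=0$. We delete $O(k)$ vertices three times.

Suppose first that, for each $Z$ with $|Z|\le2^{12}k$, the graph $H-Z$ has a path $P$ with $2\gamma(P)\ne0$ between two of its central vertices. Take $P$ shortest, so that its inner vertices lie in a pocket. Let $B_Z$ consist of $P$ and the first edges of a fan at each end outside $T$. Its rank is at most $8$. In the graphs $H_i$ of Lemma~\ref{linking} the ends of the respective path are still central, so each $H_i$ contains a non-zero link by Lemma~\ref{pot}. We may therefore assume, after a first deletion, that $2\gamma(P)=0$ for all paths $P$ between central vertices.

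Replace each pocket by parallel edges between its two neighbours, one for each weight of a path through it. (Pockets with fewer neighbours are removed.) Theorem~\ref{cgg} applies to the resulting graph, and its paths and its vertex set carry over to $H$. After a second deletion, we may thus assume that all links have weight $0$.

Finally, suppose that for each $Z$ with $|Z|\le 2^{12}k$ there is an improving leg $P$ in $K-Z$. Let $a_Z$ be its first vertex. If $P-a_Z$ has rank at most $3$ in $H-Z$, let $B_Z=P-a_Z$. Otherwise let $B_Z$ be an initial segment of $P-a_Z$ of rank $3$. In that case take three disjoint $B_Z$--$T$ paths, and let $v$ be the middle one of their first vertices along $B_Z$. Then $v$ is central, so all $v$--$T$ paths in $H$ have the same weight. Moreover, if $Z=Z_i$ then $H_i$ contains such a path that meets $B_Z$ only in $v$. In both cases, Lemma~\ref{linking} yields $k$ disjoint improving legs.
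\end{proof}

We also need to confine improving paths to a small part of a given structure.

\begin{lemma}\label{steal}
Let $\cU$ be a family of subgraphs of $K$ with congestion $c$ outside $A$, such that every component of $U-A$ meets $T$ for each $U\in\cU$. Then every improving path $P$ has a subpath that meets at most $6c$ members of $\cU$ outside $A$, and whose union with these members contains an improving path.
\end{lemma}

\begin{proof}
Direct $P$ so that it ends in $T$. Split it into consecutive disjoint subpaths $W_1,\dots,W_q$, ending each as soon as it has met more than $2c$ members outside $A$. Each meets at most $3c$. Let $K_i$ be the union of $W_i$ with these members. For $i<q$, the path $W_i$ contains a vertex $v_i$ that is central in $K_i$. Otherwise $W_i-A$ would lie in a pocket of $K_i$, and each of the members would contain one of its two neighbours. Let $\pi_i$ be the weight of a $v_i$--$T$ path in $K_i-A$.

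We may assume that $q\ge3$. Suppose that, for every $i$, the union of $K_i$, $K_{i+1}$ and the edge of $P$ between them contains no improving path. By Lemma~\ref{pot}, we have $2\pi_i\equiv0$ and $\gamma(v_iPv_{i+1})\equiv\pi_i+\pi_{i+1}$ modulo $\Delta$, and also $\gamma(v_{q-1}P)\equiv\pi_{q-1}$. Thus $\gamma(P)\equiv\gamma(Pv_1)+\pi_1$. By the same lemma, this value lies in $\Delta$ if $P$ is a link, and in $\Sigma$ if $P$ is a leg. That is a contradiction.
\end{proof}

We apply the lemma to disjoint improving paths one after another, each time with only the members of $\cU$ that have not been used yet. We say that $P$ \emph{claims} the members it uses. Its subpath is its \emph{window}, and the improving path obtained is its \emph{route}. Outside $A$, the routes have congestion $c+1$, and no window meets a member that is never claimed.

\section{Splicing paths}

From now on $\Gamma$ is a fixed finite abelian group. The aim of this section is to combine paths of weights $g$ and $h$ into a path of weight $g+h$, even if they intersect.

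For walls, their rows and columns, and for tangles we follow~\cite{GHK}. The \emph{nails} of a wall are the vertices that correspond to those of the elementary wall. A wall is \emph{zero} if all its paths between nails have weight $0$.

\begin{theorem}[Robertson, Seymour and Thomas~\cite{RST}]\label{rst}
For every $w$ there is $\theta$ such that every tangle of order $\theta$ contains the tangle of some wall of order $w$.
\end{theorem}

\begin{proposition}[Thomassen~\cite{Tho}; see~\cite{GHK,KY} for groups]\label{tho}
For every $w$, every sufficiently large $\Gamma$-labelled wall contains a zero wall of order $w$.
\end{proposition}

The proof of the following lemma adapts the treatment of handles by Gollin et al.~\cite{GHK}.

\begin{lemma}\label{wall}
There are $z$ and $w>z+2$, depending only on $\Gamma$, with the following property. For every wall $W$ of order $w$ in a $\Gamma$-labelled graph $U$, there are a subgroup $\Delta$, a set $Z$ of at most $z$ vertices, and a set $X$ of more than $2(|Z|+2)^2$ vertices of degree $3$ in $W$ such that
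\begin{enumerate}[\rm (i)]
\item every $X$-path in $U-Z$ has weight in $\Delta$; and
\item if there are two disjoint $\{p,r\}$--$X$ paths, then the weights of the $p$--$r$ paths cover a coset of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{handle} of a wall is a path between two ends of rows that is otherwise disjoint from the wall. A \emph{slice} is a subwall spanned by consecutive columns. Disjoint handles of a zero wall extend along the rows to disjoint handles of any slice, with unchanged weights. We claim that for each $k$ there is $q(k)\ge k$ such that the following holds for every subgroup $\Delta$.
\begin{equation}\label{handles}
\begin{minipage}[c]{0.85\textwidth}\em
Let a zero wall have disjoint handles, grouped into families of size $q(k)$, and let $X$ be its set of vertices of degree $3$. Assume that no $q(k)$ vertices meet all $X$-paths with weight outside $\Delta$. If the wall is large enough, then a slice of any prescribed width has disjoint handles, $k$ of them extended from each family and $k$ further ones with weights outside $\Delta$.
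\end{minipage}
\end{equation}
Put $k'=2c_0k+1$, and choose $k'\ll k''\ll q(k)$. Lemma~\ref{dual} gives $k''$ disjoint $X$-paths with weights outside $\Delta$. Apply Lemma~\ref{steal} to them, with the $X$-paths of the wall as $\cU$. The routes have congestion $4$ and meet the wall only in the at most $18k''$ claimed members. Choose a slice $W'$ far from these, and let $T$ be the set of ends of its rows. Let $K$ be the union of the routes and the wall, without the edges of $W'$ and without $W'-T$.

Let $Y$ be a set of at most $c_0k'$ vertices. For an end $v$ of a route, consider the horizontal and the vertical strip spanned by the rows, respectively columns, within distance three of $v$. If $Y$ misses one of the strips, then $v$ has a fan to $T$ in $K-Y$ that runs in the wall. (In the case of the vertical strip, continue in a horizontal strip missed by $Y$.) This excludes only $O(|Y|^2)$ vertices $v$, so some route avoids $Y$ and has such fans at both ends. All paths of these fans have weight $0$. By Lemma~\ref{pot}, $K-Y$ contains a $T$-path with weight outside $\Delta$.

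Hence Lemma~\ref{dual} gives $k'$ disjoint such paths in $K$, and these are handles of $W'$. Apply Lemma~\ref{steal} to them, with the extended old handles as $\cU$. The routes have congestion $2$ and avoid all but $6k'$ old handles. By Lemma~\ref{dual}, their union contains the $k$ new handles. This proves~\eqref{handles}.

Choose $k_{|\Gamma|}$ large, and put $k_j=q(|\Gamma|k_{j+1})$. Start with a very large zero wall in $W$, given by Proposition~\ref{tho}. At stage $j$ we have a zero wall with $j$ families of $k_j$ handles each, all disjoint. The handles in a family have the same weight, and $\Delta$ is the group generated by these weights. If some set $Z$ of at most $k_j$ vertices satisfies~(i) for the vertices $X$ of degree $3$ of the current wall, we stop. Otherwise~\eqref{handles} leads to stage $j+1$, with a larger group. So we stop at some stage, and we can arrange that the wall is then still as large as we wish.

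For~(ii), follow the two paths from $p$ and $r$ until they first meet the wall or a handle. Take a slice far from these two points. Continue the paths disjointly to ends of rows of the slice, using at most two handles and strips of a bounded number of rows. All but a bounded number of the handles extend to the slice and avoid the two paths. Select any fewer than $|\Gamma|$ of these from each family, and regard the two paths, joined by an imaginary edge $pr$, as one more handle.

As long as at least two paths remain, some two free ends that are consecutive around the slice belong to different paths; pair them, merging their paths. Finally, pair the last two ends. This pairing is non-crossing, so it can be realised by disjoint paths in a sufficiently wide slice. They have weight $0$. We obtain a $p$--$r$ path through exactly the selected handles, and~(ii) follows.
\end{proof}

\begin{lemma}\label{splice}
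For every $c$ there is $b$ with the following property. Let $Q$ be a path, and let $P_1,R_1,\dots,P_b,R_b$ be paths with congestion $c$ such that
\begin{enumerate}[\rm (S1)]
\item $P_i$ has weight $g$, runs from a vertex $u_i\notin Q$ to the last vertex $p_i$ of a subpath $I_i$ of $Q$, and meets $Q$ only in $I_i$;
\item $R_i$ has weight $h$, runs from $r_i\in Q$ to a vertex $v_i$, and has no edge or inner vertex in $Q$; either no $v_i$ lies on $Q$, or all do (the \emph{loop case});
\item $I_1,r_1,(v_1),I_2,r_2,(v_2),\dots$ are disjoint and occur on $Q$ in this order, and the subpaths of $Q$ between any of the $p_i,r_i,(v_i)$ have weight $0$; and
\item no end outside $Q$ of one of the paths is an inner vertex of another.
\end{enumerate}
Then the union of all these paths and $Q$ contains a path of weight $g+h$ from some $u_i$ to some $v_j$ that has none of the ends in {\rm(S4)} as an inner vertex. In the loop case we can ensure $j=b$.
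\end{lemma}

\begin{proof}
We keep a constant fraction of the indices so that the ends in~(S4) with different indices are distinct. In the loop case, we let $Q$ end in the original vertex $v_b$. If $P_i$ and $R_j$ are disjoint for some $i<j$, we join them along $Q$, and in the loop case continue to the end of $Q$. So assume that they always intersect.

Let the \emph{piece} $F_i$ consist of $P_i$, $R_i$ and the subpath of $Q$ from the start of $I_i$ to the start of $I_{i+1}$ (or to the end of $Q$), with the ends in~(S4) deleted. The pieces are connected, intersect pairwise, and have congestion $d=c+2$. For an interval $J$ of indices put $U_J=\bigcup_{i\in J}F_i$ and $T_J=\{r_i:i\in J\}$.

Choose $b_1\ll\dots\ll b_{|\Gamma|}\ll b$, with $b_1$ large. Let $\Delta$ be a subgroup of least order for which there is an interval $J$ of length $b_{|\Delta|}$ such that all $T_J$-paths in $U_J$ have weight in $\Delta$. From now on we consider only pieces with index in $J$. Lemma~\ref{pot}, applied to $U_J$ and $T_J$ modulo $\Delta$, gives a function $\pi$. At most $2d$ pieces meet any one pocket or its neighbours.

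Let $i$ be the first index of $J$. Let $P^+$ be the shortest initial segment of $P_i$ that meets more than $5d$ pieces; it meets at most $6d$. Let $P^-$ be its initial segment up to its first central vertex $p$. Outside the loop case, choose $j$ among the last $6d+1$ indices so that $F_j$ misses $P^+$. Let $R^+$ be $R_j$, traversed from $v_j$, and let $R^-$ be its initial segment up to its first central vertex $r$. In the loop case, let $r$ be the last vertex of $T_J$, and let $R^+$ and $R^-$ run backwards from the end of $Q$ to $r_i$ and to $r$, respectively. In that case $h\in\Delta$, as the path $R_iv_iQr_{i+1}$ shows.

In both cases $P^+$ and $R^+$ are disjoint and meet more than $5d$ pieces each, while $P^-$ and $R^-$ meet at most $2d$ each. Moreover,
\[
\gamma(P^-)+\pi(p)\equiv g\quad\text{and}\quad\gamma(R^-)+\pi(r)\equiv h\pmod\Delta.
\]
Put $U=U_J-(P^--p)-(R^--r)$. Every $p$--$r$ path in $U$ combines with $P^-$ and $R^-$ to a path with weight in $g+h+\Delta$. It remains to show that the weights of the $p$--$r$ paths in $U$ cover a coset of $\Delta$.

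All but $4d$ pieces lie in $U$, and they define a tangle of large order: the large side of a separation is the one containing the pieces that miss the separator. Take a wall by Theorem~\ref{rst}, and let $\Delta^*,Z,X$ be given by Lemma~\ref{wall}. If $|Y|\le|Z|+2$, then some vertex of $X$ lies in a row or column that misses $Y$. Hence
\begin{equation}\label{reach}
\text{\em if $|Y|\le|Z|+2$, then every piece in $U-Y$ is joined to $X$ in $U-Y$.}
\end{equation}
Any single vertex misses one of $pP^+$ and $rR^+$, and also some piece in $U$ that this path meets. So there are two disjoint $\{p,r\}$--$X$ paths in $U$, and it suffices to prove that $\Delta\subseteq\Delta^*$.

Take a longest interval of indices whose pieces lie in $U-Z$, and let $J'$ be this interval without its first and last $2d+1$ indices. For $l\in J'$, three paths in $U-Z$ leave $r_l$: two along $Q$, and $R_l-v_l$. They share only $r_l$, and each meets more than $2d$ pieces in $U-Z$. By~\eqref{reach} and Menger's theorem, $r_l$ is central in $U-Z$ with respect to $X$. Lemma~\ref{pot} now shows that every $T_{J'}$-path in $U_{J'}$ has the same weight modulo $\Delta^*$ as the subpath of $Q$ between its ends. So its weight lies in $\Delta\cap\Delta^*$. As $b_{|\Delta|}\gg b_{|\Delta|-1}$, the choice of $\Delta$ implies $\Delta\cap\Delta^*=\Delta$.
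\end{proof}

\section{Spines}\label{spinesec}

We return to the setting of Theorem~\ref{main}. By subdividing edges we may assume that $A$ is independent. Put $H=G-A$. A function $\mu:V(H)\to[0,1]$ is \emph{firm} if, whenever $R\subseteq V(H)$ and $Z\subseteq V(G)$ satisfy
\[
\mu(R)>|Z|+|N_H(R)|,
\]
some allowable path avoids $Z$ and has its interior in $R$. We write $\|\mu\|=\mu(V(H))$. Most of the remaining work goes into the following statement.

\begin{proposition}\label{firmprop}
There is $\varepsilon>0$, depending only on $\Gamma$, such that for every firm $\mu$ there is a half-integral packing of at least $\varepsilon\|\mu\|$ allowable paths.
\end{proposition}

\begin{lemma}\label{greedy}
Assume that $G$ has at most $\nu$ disjoint allowable paths. Define $f$ and $r$ by~\eqref{fdef} in an induced subgraph $H'$ of $H$. Assume that, whenever $Z\subseteq A$ and $f(C)+|Z|<x$, some allowable path avoids $Z$ and has its interior in $H'-C$. Then for every $s\ge1$ there are at least $x/(s+\lambda+3)-\nu$ disjoint paths in $H'$ such that the union $Y$ of any $j$ of them satisfies $r(Y)\ge sj$.
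\end{lemma}

\begin{proof}
Start with $Y=Z=\emptyset$. While $r(Y)+|Z|<x$, take an allowable path that avoids $Z$ and has its interior in $H'-\cl(Y)$. Add its ends to $Z$. Add to $Y$ the shortest initial segment of its interior that raises $r(Y)$ by at least $s$, or the whole interior if there is no such segment. There are at least $x/(s+\lambda+3)$ steps. The steps of the second kind yield disjoint allowable paths, so there are at most $\nu$ of them. By submodularity, the segments from the other steps are as required.
\end{proof}

\begin{lemma}\label{spines}
For every positive integer $M$ there is $\delta>0$ with the following property. Let $\mu$ be firm, and let $G$ have fewer than $\delta\|\mu\|$ disjoint allowable paths. Then there are $m\ge\delta\|\mu\|$ disjoint paths in $H$, the \emph{spines}, and a set of at least $Mm$ vertices on them, the \emph{ports}, such that
\begin{equation}\label{access}
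\begin{minipage}[c]{0.85\textwidth}
for every $Z\subseteq V(G)$ and all but at most $5|Z|$ ports $t$, there are an allowable path $P$ and a $t$--$P$ path $L$ in $H$ such that $P\cup L$ avoids $Z$ and $P\cup(L-t)$ avoids the spines.
\end{minipage}
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=16M$ and $s=12M(\lambda+2)$. Define $f$ in $H$ with these $\lambda$ and $\mu$, and with $T=\emptyset$. Since $\mu$ is firm, Lemma~\ref{greedy} applies with $x=\|\mu\|$. For small $\delta$ it gives disjoint paths $P_1,\dots,P_m$, with $m=\Omega_M(\|\mu\|)$, such that any $j$ of them have $r$-value at least $8sj$.

For $i=1,\dots,m$, let $B_i$ be the shortest initial segment of $P_i$ that raises $r(B_1\cup\dots\cup B_{i-1})$ by at least $s$, or $B_i=P_i$ if there is none. Put $C=\cl(\bigcup B_i)$. Then $f(C)\le2sm$, so at most $m/4$ of the paths $P_i$ lie in $C$. Call the others \emph{open}.

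We first show that most of $\partial C$ has robust access to allowable paths outside $C$. Let $S(Z)$ be the set of those $t\in\partial C$ that lie in $Z$, or have no neighbour in a component of $H-C-Z$ containing the interior of an allowable path that avoids $Z$. Let $R$ be the union of the components of $H-C-Z$ adjacent to $S(Z)\sm Z$. Firmness gives $\mu(R)\le2|Z|+|\partial C|$. The boundary of $C\cup R\cup(Z\sm A)$ lies in $(\partial C\sm S(Z))\cup Z$, and its $f$-value is at least $f(C)$. Hence $\lambda|S(Z)|\le(\lambda+1)|Z|+\mu(R)$, and so
\[
|S(Z)|\le2|Z|+|\partial C|/\lambda.
\]
Choose $Z_0$ to maximise $|S(Z_0)|-4|Z_0|$, and put $T_0=\partial C\sm S(Z_0)$. As the maximum is non-negative, $|S(Z_0)|\le2|\partial C|/\lambda$. Comparing $Z_0$ with $Z_0\cup Z$ shows that $|S(Z)\cap T_0|\le4|Z|$ for all $Z$.

It therefore suffices to find $\Omega_M(\|\mu\|)$ spines in $H[C]$, and $M$ times as many disjoint paths in $H[C]$ from the spines to $T_0$. We may assume that these paths meet the spines only in their first vertices, which then serve as ports.

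Assume first that $|\partial C|\ge2Mm$. There are $|\partial C|$ disjoint paths in $H[C]$ from $\bigcup B_i$ to $\partial C$, as a smaller separator would give a superset of $\bigcup B_i$ with a smaller $f$-value. At least $Mm$ of them end in $T_0$, and we take the $B_i$ as spines.

Now assume that $|\partial C|<2Mm$, so that $|S(Z_0)|\le m/4$. We apply Lemma~\ref{greedy} in $H'=H[C]-S(Z_0)$ to the rank with respect to $T_0$, with $x=m/4$ and with $M$ in place of $s$. This yields the spines and paths we need, once we have checked the hypothesis.

So let $D\subseteq V(H')$ have boundary $Y$ in $H'$ with respect to $T_0$, and let $|Y|+|Z|<m/4$. At least $m/4$ open paths avoid $Y\cup S(Z_0)$. Each of them runs in $H'-Y$ until it leaves $C$ from a vertex of $T_0$, so its segment $B_i$ avoids $D$. Put $R=C\sm(D\cup\partial C)$. Then $N_H(R)\subseteq Y\cup\partial C$, and $R\cup Y\cup\partial C$ contains these segments. Consequently,
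\[
sm/4\le f(R\cup Y\cup\partial C)\le(\lambda+1)\cdot3Mm+\mu(R).
\]
Thus $\mu(R)\ge3Mm>|Z|+|N_H(R)|$, and firmness gives an allowable path that avoids $Z$ and has its interior in $R\subseteq V(H'-D)$.
\end{proof}

\section{Frames}\label{framesec}

We will prove Proposition~\ref{firmprop} by considering an infinite sequence of counterexamples. In this section, accordingly, $G$ stands for a sequence of $\Gamma$-labelled graphs, each with a set $A$ and a number $n$, where $n\to\infty$. A number, or a set of that size, is \emph{small} if it is $o(n)$, \emph{large} if it is $\Omega(n)$, and \emph{bounded} if it is $O(1)$. We pass to subsequences freely, so that every number is small or large. Extremal choices from a finite range are made over all subsequences.

In these terms, Lemma~\ref{dual} gives a large set of disjoint improving paths or a small set that meets all of them. In particular, the union of a large set of improving paths with bounded congestion contains a large set of disjoint ones.

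A \emph{base} $\cB$ consists of a small set of disjoint paths in $G-A$, its \emph{spines}, each with a direction, and a set $T$ of at most $n$ vertices on them, its \emph{ports}. We require that every subpath of a spine between two ports has weight $0$. Let $G_\cB$ be obtained from $G$ by deleting the edges of the spines and those of their vertices that are not ports. Links and legs of $\cB$ are taken in $G_\cB$ with respect to $T$. A base is \emph{derived} from $\cB$ if its spines are subpaths of those of $\cB$ and its ports are ports of $\cB$. All bases in this section are derived from a fixed one with a large set of ports.

Let $\Sigma\subseteq\Gamma$. A \emph{unit} is the union of a subpath $I$ of a spine, its \emph{interval}, and one path of weight $g$ for each $g\in\Sigma$. The interval may be a single vertex, and it starts and ends in ports. Each of the paths runs in $G_\cB\cup I$ from $A$ to the last vertex of $I$, has no second vertex in $A$, and meets the spines only in $I$. A \emph{$\Sigma$-frame} is a base with a large set of units such that
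\begin{enumerate}[\rm (F1)]
\item the intervals are disjoint, and the units have congestion $2$ outside $A$ and bounded congestion in $A$; and
\item every interval and every \emph{gap} (a component of the spines minus the intervals) contains a bounded number of ports.
\end{enumerate}
A large set of units satisfying~(F1) yields a frame: we keep the half of the units with fewest ports, and only the ports in their intervals. Single ports are the units of an $\emptyset$-frame. Let $\stab(\Sigma)=\{g:\Sigma+g=\Sigma\}$. In a $\Sigma$-frame, \emph{improving} refers to $(\stab(\Sigma),\Sigma)$.

\begin{lemma}\label{grow}
Let $\cL$ be a large set of disjoint improving paths in a $\Sigma$-frame with units $\cU$, such that $\cU\cup\cL$ has congestion $2$ outside $A$ and the spines. Then there is a $\Sigma'$-frame with a derived base and $|\Sigma'|=|\Sigma|+1$. Each new interval contains an end of a path in $\cL$. Each vertex outside the old spines lies in at most as many new units as members of $\cU\cup\cL$.
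\end{lemma}

\begin{proof}
We may assume that all paths in $\cL$ have the same weight $h$, and that they are all legs or all links. By~(F2), and as the number of spines is small, every large set of ports has a large subset in which each port is preceded on its spine by an interval of its own, with disjoint stretches from the intervals to their ports. We use this throughout.

If $\cL$ consists of legs, we take these stretches for their ends as new intervals. The paths of the old unit extend along the spine, and the leg adds the weight $h\notin\Sigma$.

Let $\cL$ consist of links, and pick $g\in\Sigma$ with $g+h\notin\Sigma$. Suppose that a large set of links each have both ends on one spine, and that the subpaths between their ends are disjoint. Thin them out so that they alternate with intervals, and form groups of $b$ consecutive ones on a spine. For each group, the loop case of Lemma~\ref{splice} gives a path of weight $g+h$ from $A$ to the end of the stretch that the group occupies. This stretch is a new interval, and the other weights come from one old unit of the group.

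Otherwise, by the duality between packing and covering intervals, a small set of edges meets all these subpaths. Cut the spines there, and discard the units that are affected. Now every link joins two different spines. Split the spines into two sets such that half of the links run between them. On the spines of the first set, form groups as before and apply Lemma~\ref{splice}. This gives a large set of paths of weight $g+h$, which are legs with distinct last vertices for the base formed by the second set. We continue as in the first case.

In all cases each member of $\cU\cup\cL$ contributes to at most one new unit, and different new units are disjoint on the old spines. So~(F1) holds.
\end{proof}

The next lemma transfers improving paths to other ports. In it, $K$ may contain parts of the spines as ordinary subgraphs.

\begin{lemma}\label{transfer}
Consider a $\Sigma$-frame with base $\cB$. Let $K$ be a subgraph of the union of $G_\cB$ and the spines, let $T'\subseteq V(K)$ be a set of ports, and let $|\Sigma'|\le|\Sigma|$. Let $\cQ$ be a small set of disjoint subpaths of the spines that lie in $K-T'$. Let $\cR$ be a large set of improving paths of the frame that lie in $K$, each joined to $T'$ by a path in $K-A$, such that these unions have bounded congestion. Assume that, for every port $t$ at which a path in $\cR$ ends,
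\begin{enumerate}[\rm (i)]
\item $t$ lies in the interval of a unit contained in $K$, and the interval lies on a path in $\cQ$; or
\item $t\in T'$ and $\Sigma'=\Sigma$.
\end{enumerate}
Then $K$ contains a large set of disjoint paths that are improving for $T'$ and $(\stab(\Sigma'),\Sigma')$.
\end{lemma}

\begin{proof}
Otherwise a small set $Z$ meets all such paths. Lemma~\ref{pot}, applied to $K-Z$ and $T'$ modulo $\Delta=\stab(\Sigma')$, gives a function $\pi$. Discard each path from $\cR$ for which $Z$ meets the path, its connection to $T'$, or a unit in~(i). The set $\cR$ remains large.

Let $c$ bound the congestion. The set $Z$ cuts the paths in $\cQ$ into a small number of segments. A subpath of a segment that contains ends of more than $2c$ paths in $\cR$ cannot lie in a pocket. So it contains a central vertex, which has degree at least $3$ in $K$ and is therefore a port. It follows that, with a bounded number of exceptions per segment, each end $t$ as in~(i) lies between two central ports of its segment, both of which are preceded on the segment by the interval of a unit in $K-Z$.

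Let $x$ be such a central port. Extending the paths of the unit to $x$ and using Lemma~\ref{pot}(ii), we get $\Sigma\subseteq\Sigma'+\pi(x)$. As $|\Sigma'|\le|\Sigma|$,
\begin{equation}\label{shift}
\Sigma=\Sigma'+\pi(x).
\end{equation}
For an end $t$ as in~(ii), this holds with $x=t$.

Take a path $R\in\cR$ without exceptional ends. Extend each of its ends of type~(i) along its segment to such a port $x$; if both ends lie on the same segment, extend them away from each other. The result is a path of the same weight. By~\eqref{shift}, $\stab(\Sigma)=\Delta$, and all values $\pi(x)$ agree modulo $\Delta$. By Lemma~\ref{pot}, the weight of $R$ lies in $\Delta$ if $R$ is a link, and in $\Sigma'+\pi(x)=\Sigma$ if it is a leg. So $R$ is not improving, a contradiction.
\end{proof}

We can now remove the congestion hypothesis from Lemma~\ref{grow}. This is the central step of the proof.

\begin{lemma}\label{saturated}
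Let $\Sigma$ have maximum size such that a $\Sigma$-frame exists. Then in every $\Sigma$-frame a small set meets all improving paths.
\end{lemma}

\begin{proof}
Suppose that $\cL$ is a large set of disjoint improving paths. Extend each interval to the last port before the next interval, or to the last port of its spine. After dropping a small set of ports and of paths, we may assume that every port lies in an interval. Call two units \emph{adjacent} if they intersect outside $A$, or if their intervals are consecutive on a spine. We perform up to $|\Sigma|+1$ rounds.

At the start of a round, thin out $\cL$ so that any $100$ consecutive intervals on a spine contain ends of at most one of its paths. Apply Lemma~\ref{steal} in $G_\cB$, where $\cB$ is the current base, to the paths in $\cL$ and the intersections of the units with $G_\cB$. Each path claims at most $12$ units. Every port at which a route ends lies in the interval of a claimed unit. Take a maximal matching of claimed units to adjacent unclaimed units.

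\medskip\noindent
\emph{Case 1: the matching is large.}
Along each spine, \emph{sacrifice} every second matched unclaimed unit. Sacrifice all claimed units as well, and \emph{keep} the rest. Consider the gaps with respect to the kept units. Remove from the spines the gaps at their ends, and the gaps with more than $\beta$ ports, where $\beta\to\infty$. This gives a base $\cB'$, whose port set $T'$ consists of all old ports on the new spines. The set $\cQ$ of removed gaps is small.

We let $\beta$ grow slowly, in the following sense. For fixed $i$, let $\rho_i$ be the limit of the number of ports in gaps with at most $i$ ports, divided by $n$. We choose $\beta$ so that the corresponding ratio for $\beta$ tends to $\sup_i\rho_i$. Then, for any $\eta>0$, all but $\eta n$ ports in $T'$ lie in intervals or in gaps with a bounded number of ports.

Let $K$ be the intersection of $G_{\cB'}$ with the union of the windows, the sacrificed units and the old spines. The sacrificed unclaimed units lie in distinct gaps, so a large number of them have their intervals on the new spines. Consider such a unit, and the path $P\in\cL$ that claimed its partner in the matching. The route of $P$ is joined to that interval through the window of $P$, the units claimed by $P$, possibly the part of a spine between two consecutive intervals, and the unit itself. Stopping at the first vertex on a new spine gives a connection to $T'$ in $K-A$. So Lemma~\ref{transfer} applies with $\Sigma'=\Sigma$, and $K$ contains a large set $\cL'$ of disjoint improving paths of $\cB'$.

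A vertex of $K$ outside $A$ and the new spines lies in a window, in a removed gap, or in a sacrificed unit. In the first two cases it lies in no kept unit, and in the third in at most one. By the choice of $\beta$, we may drop ports so that the kept units satisfy~(F2) and a large part of $\cL'$ survives. Lemma~\ref{grow} now contradicts the choice of $\Sigma$.

\medskip\noindent
\emph{Case 2: the matching is small.}
Discard the matched units and remove their intervals from the spines. On each remaining spine, the units are now all claimed or all unclaimed. Let the \emph{slab} of this round be the union of the remaining claimed units and their spines. It is disjoint from the other spines, and outside $A$ also from the other units.

Discard each path from $\cL$ that claimed a matched unit, or such that the path or its route ends in the interval of one. These form a small set. Discard also the paths with an end on a spine of the slab. By the thinning, their number is at most $12|\cL|/100+o(n)$. So $\cL$ remains large. We start the next round with the frame formed by the remaining unclaimed units and their spines.

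\medskip
Thus Case~2 occurs in all $|\Sigma|+1$ rounds. The slabs are pairwise disjoint outside $A$ and avoid the final spines. Each path in the final set $\cL$ has its ports on the final spines, and it has a route for every slab, contained in the union of the path and that slab.

We now start again from an $\emptyset$-frame on the final spines, with one port from each path in $\cL$. If a path has a second port, we delete that vertex from the path. We perform steps $j=1,\dots,|\Sigma|+1$. Before step $j$ we have a $\Sigma_j$-frame with $|\Sigma_j|=j-1$, and a large set of unused paths of $\cL$ that end in its ports. Let $\cL_j$ consist of every second one of these along the spines, and let $K_j$ be the union of $\cL_j$ and the $j$th slab.

Apply Lemma~\ref{transfer} to the frame of round $j$, with $K=K_j$ and $\Sigma'=\Sigma_j$. Here $T'$ consists of the ports of $\cL_j$, the set $\cQ$ of the spines of the slab, and $\cR$ of the routes of $\cL_j$ from round $j$. We obtain in $K_j$ a large set of disjoint improving paths for the $\Sigma_j$-frame.

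A vertex outside $A$ lies in at most one slab and at most one path of $\cL$, and hence in at most two of the graphs $K_i$. By induction, using the last statement of Lemma~\ref{grow}, the congestion hypothesis of that lemma holds, and we get a $\Sigma_{j+1}$-frame. Each new interval contains a port of $\cL_j$. Between these ports of two consecutive intervals lies the port of an unused path. We retain one such port for each consecutive pair, which preserves~(F2) and prepares the next step.

After the last step we have a frame for a set of size $|\Sigma|+1$, a contradiction.
\end{proof}

\begin{lemma}\label{sums}
Let $\Sigma$ be as in Lemma~\ref{saturated}, and let $g,h\in\Sigma$. Then there is a large half-integral packing of $A$-paths of weight $g+h$.
\end{lemma}

\begin{proof}
Take a $\Sigma$-frame and a small set that meets all improving paths, and discard the units that meet this set. In each remaining unit, the path of weight $h$ consists of a leg, followed by links and by subpaths of the spine between ports. So the leg has a weight $h'\in h+\stab(\Sigma)$. We may assume that $h'$ is the same for all units. Then $g'=g+h-h'$ lies in $\Sigma$.

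Group the units into runs of $2b$ consecutive ones on a spine. Use them alternately for paths of weight $g'$ and for legs of weight $h'$. Lemma~\ref{splice} gives an $A$-path of weight $g+h$ for each run. By~(F1), these paths have congestion $2$ outside $A$ and bounded congestion in $A$. As each has only two vertices in $A$, a large subset of them is disjoint in $A$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Proposition~\ref{firmprop}]
Suppose not. Then there is a sequence of instances, with $\Lambda$ fixed, in which the largest half-integral packing of allowable paths has size $o(\|\mu\|)$. Apply Lemma~\ref{spines}, letting $M$ tend to infinity sufficiently slowly. On each spine keep a $1/|\Gamma|$ fraction of the ports such that the initial segments ending in them have equal weight. Let $n$ be the number of ports kept. We get a base that satisfies~\eqref{access}, and every half-integral packing of allowable paths is small. For a subset $T$ of the ports, write $G_T$ for the graph $G_\cB$ of the base with the same spines and with port set $T$.

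Choose a large set $T$ of ports and a subgroup $\Delta$ of least possible order such that a small set meets all links in $G_T$ with weight outside $\Delta$. Every large subset of $T$ inherits this property. The \emph{type} of a leg is the coset of $\Delta$ that contains its weight. Shrink $T$, keeping it large, and choose a maximal set $\Theta$ of types such that each port in $T$ is the end of a \emph{chosen} leg of each type in $\Theta$, with all chosen legs of bounded congestion. By Lemma~\ref{dual}, a small set $Z$ meets all links in $G_T$ with weight outside $\Delta$ and all legs with type outside $\Theta$.

Call a pair of types $\sigma,\tau\in\Theta$, possibly equal, \emph{good} if there are a colouring of the classes of $\cS$ with red and blue, a derived base with ports in $T$, and a large set of disjoint subpaths of its spines with the following property. Each subpath contains the end of a red leg of type $\sigma$ and the end of a blue leg of type $\tau$, and these legs have bounded congestion. We claim that
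\begin{equation}\label{classes}
\begin{minipage}[c]{0.85\textwidth}\em
if $\sigma,\tau$ is not good, then there is a small set $Y$ such that any legs of types $\sigma$ and $\tau$ in $G_T-Y$ that end in the same component of $G_T-Y-A$ start in the same class.
\end{minipage}
\end{equation}
Suppose that a large set of ports are each the end of legs of types $\sigma$ and $\tau$ from different classes, with bounded congestion. Then a random colouring shows that the pair is good. So, after deleting a small set of ports, the two chosen legs of these types at each port $t$ start in the same class $\alpha(t)$.

Label $G_T-Z$ by $(\Gamma/\Delta)\times\Z_2^\cS$. The second coordinate of an edge is the sum of the classes of its ends in $A$ and the values $\alpha(t)$ of its ends in $T$. We apply Lemma~\ref{dual} to two kinds of paths: the links whose ends have different $\alpha$-values, and the legs of type $\sigma$ or $\tau$ whose class differs from the $\alpha$-value of their port. A small set meeting all of them proves~\eqref{classes}. A large set of disjoint such legs makes the pair good, as above.

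So consider a large set of disjoint such links. Give each port $t$ the colour of $\alpha(t)$, with a colouring for which a large number of the links join a red port to a blue one. If the colour changes a large number of times along the spines, the pair is good. Otherwise, cut the spines so that each has only one colour. On the red spines, combine the links with chosen legs of type $\sigma$ by Lemma~\ref{splice}, as in the proof of Lemma~\ref{grow}. This gives a large set of red legs of type $\sigma$ for the base formed by the blue spines. Each ends in a port with a blue chosen leg of type $\tau$, so the pair is again good. This proves~\eqref{classes}.

Next we show that
\begin{equation}\label{goodpair}
\text{\em there is a good pair $\sigma,\tau$ such that $\sigma+\tau$ meets $\Lambda$.}
\end{equation}
Otherwise, add to $Z$ the sets $Y$ of~\eqref{classes} for all pairs that are not good. Take a maximal set of disjoint allowable paths in $G_T-T-Z$; it is small. Suppose that one of them contains a central vertex of $G_T-Z$. Applying Lemma~\ref{pot}(ii) to its two halves, we get legs from its two ends into one component, and the sum of their types contains its weight. This contradicts~\eqref{classes}. So the interior of each of the paths lies in a pocket. Add the neighbours of these pockets and the ends of the paths to $Z$, which stays small. By~\eqref{access}, some allowable path in $G_T-T-Z$ is joined to $T$ in $G_T-Z-A$. It avoids the pockets, contrary to maximality. This proves~\eqref{goodpair}.

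Take the colouring, subpaths and legs of this good pair, and let the ends of the legs be the only ports of its base. Label $G$ by $\Gamma\times\Z_2$, where the second coordinate is $1$ exactly on the edges at blue vertices of $A$. We apply Section~\ref{framesec} to this labelling and this base. Let $\Sigma$ be as in Lemma~\ref{saturated}, and take a $\Sigma$-frame.

For each interval pick one of the subpaths that has a port in it. All but a small number of these lie on the spines of the frame. Making the ends of both their legs ports preserves~(F2). The frame then has large sets of red legs of type $\sigma$ and of blue legs of type $\tau$, with bounded congestion. By Lemma~\ref{saturated}, $\Sigma$ contains elements $(g,0)$ and $(h,1)$ with $g\in\sigma$ and $h\in\tau$.

Let $T'\subseteq T$ be the port set of the frame. Every link in $G_{T'}$ is a link of the frame. So, after deleting a small set, all these links have weight in $(\Delta\times0)\cap\stab(\Sigma)$. The choice of $\Delta$ implies $\Delta\times0\subseteq\stab(\Sigma)$, and by~\eqref{goodpair} we may choose $g$ such that $g+h\in\Lambda$. Lemma~\ref{sums} gives a large half-integral packing of $A$-paths of weight $(g+h,1)$. Each has one red and one blue end, and is thus allowable. This is the final contradiction.
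\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\nu$ be the largest size of a half-integral packing of allowable paths. Let $\tau^*$ be the common value of an optimal fractional packing and an optimal fractional hitting set $w$.

Mark one inner vertex on each allowable path, and let $\mu(v)$ be the total value, in the fractional packing, of the paths marked at $v$. A path marked in a set $R$ meets $N_H(R)$ or has its interior in $R$. So $\mu$ is firm, and Proposition~\ref{firmprop} gives $\tau^*\le\nu/\varepsilon$.

Let $A_0$ be the set of all $a\in A$ with $w(a)\ge1/4$. In $G-A_0$, split each vertex of $A$ into vertices of degree $1$, one for each incident edge, all in its old class. The allowable paths of the resulting graph $G'$ correspond to those of $G-A_0$. Let $X$ be a smallest hitting set of $G'$; we may assume that $X\subseteq V(H)$.

If $Z$ meets all allowable paths of $G'$ with interior in $R$, then $(X\sm R)\cup N_H(R)\cup Z$ is a hitting set. So the indicator function of $X$ is firm in $G'$, and $G'$ has a half-integral packing of at least $\varepsilon|X|$ allowable paths. The interior of each has $w$-value at least $1/2$. Hence $\varepsilon|X|/2\le2\tau^*$. Thus $A_0\cup X$ is a hitting set of $G$ of size at most
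\[
(4+4/\varepsilon)\,\tau^*\le(4+4/\varepsilon)\,\nu/\varepsilon.\qedhere
\]
\end{proof}

\section{Conclusion}

Theorem~\ref{main} gives a linear bound for every constraint that can be encoded in a finite abelian group. Kwon and Yoo~\cite{KY} list many such encodings. We use theirs to record a constrained form of Menger's theorem.

\begin{proposition}
For all $m$ and $r$ there is a constant $c$ with the following property. Let $S,T,U_1,\dots,U_r$ be vertex sets in a graph, and consider the paths of length $\ell$ modulo $m$ that start in $S$, end in $T$ and meet each $U_i$. For every $k$, there is a half-integral packing of $k$ such paths, or a set of at most $ck$ vertices that meets all of them.
\end{proposition}

\begin{proof}
Attach a new leaf to each vertex of $S$ and to each vertex of $T$. These leaves form the two classes of $A$. We use the group $\Z_m\times\Z_2^r$. The first coordinate is $1$ on old edges and $0$ on new ones. Replace each edge by parallel copies, one for each vector in $\Z_2^r$ supported on the indices $i$ for which the edge meets $U_i$. Apply Theorem~\ref{main} with $\Lambda=\{(\ell,1,\dots,1)\}$ and with $2k$ in place of $k$. A path of the original graph corresponds to at most two paths of the packing, and a new leaf in the hitting set can be replaced by its neighbour.
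\end{proof}

The constant in Theorem~\ref{modthm} has to grow with the modulus. Attach a leaf in $A$ to each vertex of $K_{2m}$, where $m\ge3$. An $A$-path of length $0$ modulo $m$ uses at least $m-2$ vertices of the clique. So a half-integral packing has at most $4m/(m-2)$ paths, while every hitting set has more than $m$ vertices.

\begin{problem}
Does Theorem~\ref{modthm} hold with $c=O(m)$?
\end{problem}

Our method is far from giving this, as it loses a large factor each time the set $\Sigma$ grows. It also does not cover directed or non-abelian labellings. In Lemma~\ref{wall} we have no control over the order and the direction in which the handles are traversed, and for such labellings both affect the weight.

\end{document}
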